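\documentclass[11pt,a4paper]{article}

\usepackage[margin=1.12in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\FR}{\textnormal{\textsc{Flow Reachability}}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{center}
{\LARGE\bfseries Reachability of Nowhere-Zero $k$-Flows on Planar Graphs Is $\PSPACE$-Complete for $k=4,5$ and Trivial for $k\geq 6$\par}
\vspace{0.75em}
Claude. Autonomous unpublished manuscript
\end{center}

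\begin{abstract}
A \emph{nowhere-zero $k$-flow} gives every edge of an oriented graph a nonzero integer of absolute value less than $k$, so that inflow equals outflow at each vertex.
A \emph{move} changes such a flow on a single cycle, and \FR{} asks whether two given nowhere-zero $k$-flows are joined by a sequence of moves.
On planar graphs, the answer is known to be always yes when $k\geq 7$.
We determine the complexity of the planar problem for all remaining values of $k$.
It is solvable in polynomial time for $k\leq 3$, and it is $\PSPACE$-complete for $k=4$ and $k=5$, even on simple planar cubic graphs.
For $k=6$, the answer is always yes, so six is the exact threshold.
For $k=4$ and $k=5$, a shortest sequence on a planar cubic graph with $n$ vertices can have length $2^{\Omega(n)}$.
All these statements also hold for flows with values in the cyclic group $\Z_k$.
\end{abstract}

\section{Introduction}\label{sec:intro}

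The solutions of a combinatorial problem become the vertices of a graph once we decide which small modifications are allowed.
Reconfiguration theory asks whether this graph is connected, how large its distances are, and how hard it is to tell whether two solutions lie in one component.
The surveys~\cite{vdH,Nishimura} discuss these three questions for colorings, independent sets and satisfying assignments.

\emph{Nowhere-zero flows} are the dual counterpart of colorings.
Tutte~\cite{Tutte54} conjectured that every bridgeless graph has a nowhere-zero $5$-flow, and Seymour~\cite{Seymour} proved that it has a nowhere-zero $6$-flow.
A flow cannot change on one edge alone, and the minimal sets on which it can change are the cycles.
Esperet, Hendrey, Lagoutte, Marseloo, Norin, and Steiner~\cite{EHLMNS} therefore call two nowhere-zero flows adjacent when they differ exactly on a cycle.
We call such a change a \emph{move}.
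As they observe, the six nowhere-zero $\Z_4$-flows of $K_4$ fall into three classes under moves: the edges of value $2$ form a perfect matching, which no move can alter.

Fix an integer $k\geq 2$ or a finite abelian group $A$.
An instance of \FR{} consists of a graph with two nowhere-zero $k$-flows, or two nowhere-zero $A$-flows.
The question is whether moves lead from the first flow to the second.

Earlier work concentrates on conditions that make the answer always yes.
Esperet et al.~\cite{EHLMNS} proved that this is so for every sufficiently large group, and on planar graphs whenever $k\geq 7$ or $|A|\geq 7$.
In the other direction, they found a nowhere-zero $\Z_5$-flow that is \emph{frozen}, meaning that it admits no move at all.
Cranston, Li, Su, Wang, and Xu~\cite{CLSWX} continued the search for groups that guarantee connectivity, and Goel~\cite{Goel} proved their conjecture that every group of order at least four does so on Eulerian graphs.

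The only hardness result we know of concerns the noncyclic group $\Z_2\times\Z_2$.
On a cubic graph, the nowhere-zero flows over this group are the proper $3$-edge-colorings, and the moves are the Kempe changes~\cite{EHLMNS}.
Hoang~\cite{Hoang} proved that reachability under these changes is $\PSPACE$-complete on connected simple cubic graphs.
That theorem does not transfer to $\Z_4$ or to integer flows, because reachability depends on the structure of the group and not only on its order.
For instance, all nowhere-zero $(\Z_2\times\Z_2)$-flows of $K_4$ lie in one class~\cite{EHLMNS}.

In this paper, we classify \FR{} on planar graphs for all integer flows and all cyclic groups.
The following theorem is proved in Section~\ref{sec:closing}.

\begin{theorem}\label{thm:main}
Let $k\geq 2$ be fixed.
The following statements hold both for nowhere-zero $k$-flows and for nowhere-zero $\Z_k$-flows.
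\begin{enumerate}[(a)]
\item If $k\leq 3$, then \FR{} is solvable in polynomial time on all graphs.
\item If $k\in\{4,5\}$, then \FR{} is $\PSPACE$-complete, even on connected simple planar cubic graphs.
\item If $k\geq 6$, then any two such flows of a planar graph are joined by moves.
\end{enumerate}
\end{theorem}

Part~(a) is elementary, and part~(c) for $k\geq 7$ is the theorem of Esperet et al.\ quoted above.
Our contribution consists of the cases $k=4,5,6$, which to our knowledge were open; for $k=4,5$, we know of no earlier hardness proof even without planarity.
The same constructions answer the question about distances.

\begin{theorem}\label{thm:distance}
Let $k\in\{4,5\}$.
For infinitely many $n$, some simple planar cubic graph with $n$ vertices has two nowhere-zero $k$-flows that are joined by moves, but only by sequences of length $2^{\Omega(n)}$.
The same holds for $\Z_k$-flows.
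\end{theorem}

A cubic graph has $2^{O(n)}$ such flows, so this bound is best possible up to the constant in the exponent.

Let us describe the proofs and the layout of the paper.
In Section~\ref{sec:prelim}, we pass from integer flows to modular flows and fix the source problem, which is reachability between the satisfying assignments of a planar formula.
Its steps are local, whereas a move may use an arbitrarily long cycle.
Both reductions must therefore make sure that one move changes at most one variable.

Section~\ref{sec:four} treats $\Z_4$.
Here frozen flows do not exist~\cite{EHLMNS}, because $2$ can be added along any cycle of odd values.
We can nevertheless force an edge to keep an odd value.
Each variable becomes a cycle that is separated from the rest of the graph by such edges, and its two perfect matchings are its truth values.
The variables route the edges of odd value, and a violated clause would close them into a cycle of odd length, which no flow permits.

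Section~\ref{sec:five} treats $\Z_5$.
We exhibit a frozen flow on a planar cubic graph and use copies of it to forbid prescribed values on prescribed edges.
Flows can then imitate list colorings.
We arrange the lists so that one family of them stops all moves by $\pm1$ and another stops all moves by $\pm2$.
Every move is thereby confined to the surroundings of one variable or one clause.

Section~\ref{sec:six} treats $k=6$.
In the dual coloring, moves by $3$ perform Kempe changes on colors that differ by $3$.
Together with moves by $2$, they realize every permutation of the six colors, and hence every Kempe change.
Section~\ref{sec:closing} assembles the proofs and ends with open questions.

\section{Preliminaries}\label{sec:prelim}

This section collects what the three cases have in common.
Sections~\ref{sec:flows} and~\ref{sec:lifts} concern flows, and Section~\ref{sec:formulas} prepares the source problem and states what a reduction has to provide.

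\subsection{Flows, Moves, and Duality}\label{sec:flows}

Graphs are finite and loopless, and they may have parallel edges unless they are called simple.
Every edge has a reference direction, and reading its value in the opposite direction negates the value.
For an abelian group $A$, an \emph{$A$-flow} is a map $f\colon E(G)\to A$ whose outgoing values sum to zero at every vertex.
A \emph{$k$-flow} is a $\Z$-flow with $|f(e)|<k$ for all $e$.
A flow is \emph{nowhere-zero} if it does not take the value $0$.

A cycle is a connected $2$-regular subgraph together with a direction of traversal.
The flow $\chi_C$ has value $1$ along the cycle $C$ and value $0$ elsewhere.
A \emph{move by $\lambda$} replaces $f$ with $f+\lambda\chi_C$, where $\lambda\neq0$ and both flows are nowhere-zero.
For $k$-flows, we also require the result to be a $k$-flow.
Reversing $C$ turns a move by $\lambda$ into a move by $-\lambda$.
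We write $f\sim f'$, and call the flows \emph{equivalent}, if a possibly empty sequence of moves joins them.

A \emph{unit flow} is a $\Z$-flow with values in $\{-1,0,1\}$.
The first lemma lets us use unit flows in place of cycles.

\begin{lemma}\label{lem:unit}
Let $h$ be a unit flow and $\lambda\neq 0$.
If $f$ and $f+\lambda h$ are both nowhere-zero $A$-flows, or both nowhere-zero $k$-flows, then they are joined by moves by $\lambda$.
\end{lemma}

\begin{proof}
The support of $h$, directed according to $h$, has equal in-degree and out-degree at each vertex.
Hence $h=\chi_{C_1}+\dots+\chi_{C_t}$ for edge-disjoint cycles $C_i$.
We add the flows $\lambda\chi_{C_i}$ one at a time.
At every stage, each edge has either its initial or its final value.
\end{proof}

Let $G$ be a connected plane graph, and let $p$ map its faces to $A$.
We define $\partial p(e)$ as the value of $p$ on the left of $e$ minus its value on the right.
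By planar duality~\cite{Tutte54}, the $A$-flows of $G$ are exactly the maps $\partial p$.
The flow $\partial p$ is nowhere-zero exactly when $p$ is a proper coloring of the dual graph.
For a set $U$ of faces with indicator $\one_U$, the flow $\partial\one_U$ is a unit flow.
If $U$ consists of the faces inside a cycle $C$, then $\partial\one_U=\pm\chi_C$.

\subsection{Integer Flows and Modular Flows}\label{sec:lifts}

Our constructions use modular flows, so we next explain how to return to the integers.
A \emph{lift} of a $\Z_k$-flow is a $k$-flow congruent to it modulo $k$.
Tutte~\cite{Tutte49} proved that every $\Z_k$-flow, with or without zeros, has a lift.
A lift can be found in polynomial time: choosing between $r$ and $r-k$ on each edge of nonzero residue $r$ is a network flow problem with unit capacities.

Goel~\cite{Goel} lifts moves by $\pm1$ and $\pm2$ to integer flows in his treatment of Eulerian graphs.
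We include a proof of the form that we need.

\begin{lemma}\label{lem:lift}
Let $f$ and $f'$ be nowhere-zero $\Z_k$-flows with lifts $g$ and $g'$.
\begin{enumerate}[(a)]
\item If $f=f'$, then $g\sim g'$.
\item If $f'=f+\lambda\chi_C$ with $\lambda\in\{1,2\}$, then $g\sim g'$.
\item If $t$ moves join $g$ to $g'$, then at most $t$ moves join $f$ to $f'$.
\item If $k\leq5$, then $g\sim g'$ if and only if $f\sim f'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first compare two lifts of one flow, after which we may choose the lifts freely.
\begin{enumerate}[(a)]
\item The flow $(g'-g)/k$ is a unit flow, so Lemma~\ref{lem:unit} applies.
\item A $\Z$-flow with values in $[-k,k]$ that is congruent to $f$ or $f'$ avoids $0$ and $\pm k$, so it is a nowhere-zero $k$-flow.
For $\lambda=1$, it follows that $g+\chi_C$ is a lift of $f'$.
For $\lambda=2$, let $h$ be a lift of $f+\chi_C$.
Then $h-\chi_C$ and $h+\chi_C$ are lifts of $f$ and $f'$.
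In both cases, some lifts of $f$ and $f'$ differ by a move, and~(a) finishes the argument.
\item Modulo $k$, a move becomes a move or changes nothing.
\item Every nonzero element of $\Z_k$ is $\pm1$ or $\pm2$, so this follows from (a)--(c).\qedhere
\end{enumerate}
\end{proof}

\subsection{Planar Formulas and Their Models}\label{sec:formulas}

We now turn to the source problem.
A \emph{formula} is a conjunction of clauses, each with two or three literals on distinct variables.
Its \emph{incidence graph} joins each clause to its variables, and the edges of this graph are the \emph{occurrences}.
The formula is \emph{planar} if its incidence graph is connected and planar, and we then fix a plane drawing.
A \emph{solution} is a satisfying assignment.
Two assignments are \emph{adjacent} if they differ in exactly one variable.
For solutions $x$ and $y$, we write $x\sim y$ if a sequence of solutions, each adjacent to the next, leads from $x$ to $y$.

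An \emph{$\mathrm{AND}/\mathrm{OR}$ constraint graph} is a cubic graph with edge weights such that the weights at each vertex are $2,1,1$ or $2,2,2$.
An orientation is \emph{legal} if edges of total weight at least $2$ enter every vertex.

\begin{proposition}[Hearn and Demaine~\cite{HD}]\label{prop:ncl}
Given a connected simple planar $\mathrm{AND}/\mathrm{OR}$ constraint graph and two legal orientations, it is $\PSPACE$-complete to decide whether reversals of single edges lead from one to the other through legal orientations.
\end{proposition}

\begin{corollary}\label{cor:source}
Given a planar formula and two solutions $x$ and $y$, it is $\PSPACE$-hard to decide whether $x\sim y$.
\end{corollary}

\begin{proof}
We take one variable for the direction of each edge.
At a vertex, let $\ell_1,\ell_2,\ell_3$ be the literals saying that its three edges enter it.
For weights $2,2,2$, we use the clause $\ell_1\vee\ell_2\vee\ell_3$.
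For weights $2,1,1$, we use the two clauses $\ell_1\vee\ell_2$ and $\ell_1\vee\ell_3$, drawn side by side in place of the vertex.
The formula is planar, and its solutions are the legal orientations.
\end{proof}

Formulas with exponentially distant solutions were constructed by Gopalan, Kolaitis, Maneva, and Papadimitriou~\cite{GKMP}.
We need a planar family of linear size, which uses the same doubling idea.

\begin{lemma}\label{lem:long}
For every $m\geq1$, there is a planar formula with $4m$ variables and $6m-3$ clauses that has solutions $x\sim y$ at distance at least $2^{m+1}$.
\end{lemma}

\begin{proof}
We stack $m$ counters so that a full run of one counter forces two full runs of the preceding one.
Counter $i$ has variables $a_i,b_i,c_i,d_i$ and clauses $a_i\vee\neg b_i$, $b_i\vee\neg c_i$, and $c_i\vee\neg d_i$.
These clauses make its state depend only on the number $s_i\in\{0,\dots,4\}$ of its true variables, and a step changes one number $s_i$ by one.
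For $i\geq2$, we add
\[
a_i\vee\neg a_{i-1},\qquad \neg d_i\vee\neg a_{i-1},\qquad \neg b_i\vee c_i\vee d_{i-1}.
\]
They say that $s_i\in\{0,4\}$ implies $s_{i-1}=0$, and that $s_i=2$ implies $s_{i-1}=4$.

By induction, the first $i$ counters have a plane drawing with $a_i$ and $d_i$ on the outer face.
Indeed, the five new clauses of size two form a cycle through $a_{i-1},a_i,b_i,c_i,d_i$, which we draw around the previous drawing.
The new clause of size three fits in the face between them.

Let $x$ and $y$ be the solutions $(0,\dots,0,0)$ and $(0,\dots,0,4)$, written as $(s_1,\dots,s_m)$.
To join them, we raise $s_m$ to $1$ and run the sequence for the first $m-1$ counters.
We then raise $s_m$ to $3$, run that sequence backward, and raise $s_m$ to $4$.
Conversely, whenever $s_i$ travels between $0$ and $4$ with $i\geq2$, the number $s_{i-1}$ travels from $0$ to $4$ and back.
Thus $s_1$ makes at least $2^{m-1}$ such trips, each of at least four steps.
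\end{proof}

Both reductions will produce the following object.

\begin{definition}\label{def:model}
A \emph{$\Z_k$-model} of a formula consists of a graph $G$, a set $\mathcal S$ of nowhere-zero $\Z_k$-flows of $G$, a map $\pi$ from $\mathcal S$ to the solutions, and for each solution $x$ a flow $f_x\in\mathcal S$ with $\pi(f_x)=x$.
We require two properties.
\begin{enumerate}[(M1)]
\item A move from $f\in\mathcal S$ always leads to a flow $f'\in\mathcal S$, and $\pi(f')$ is equal or adjacent to $\pi(f)$.
\item If $x$ and $y$ are adjacent solutions, then $f_x\sim f_y$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:model}
In a $\Z_k$-model, $f_x\sim f_y$ if and only if $x\sim y$.
The number of moves needed to join $f_x$ to $f_y$ is at least the distance between $x$ and $y$.
\end{lemma}

\begin{proof}
By (M2), $x\sim y$ implies $f_x\sim f_y$.
By (M1), a sequence of moves from $f_x$ to $f_y$ stays in $\mathcal S$.
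Applying $\pi$ and deleting repetitions gives a sequence of solutions from $x$ to $y$ that is no longer.
\end{proof}

\section{\texorpdfstring{The Construction for $\Z_4$}{The Construction for Z4}}\label{sec:four}

By Section~\ref{sec:formulas}, our task for $k=4$ is to build a $\Z_4$-model of a planar formula.
We describe the moves on cubic graphs in Section~\ref{sec:signs} and construct the graph in Section~\ref{sec:skeleton}.
Section~\ref{sec:fit} verifies the two properties of a model.

\subsection{Matchings and Signs}\label{sec:signs}

Three nonzero elements of $\Z_4$ with sum zero are $1,1,2$ or $-1,-1,2$, up to order.
So in a nowhere-zero $\Z_4$-flow of a cubic graph $G$, the edges of value $2$ form a perfect matching $M$.
The other two edges at a vertex $v$ have a common outgoing value $\varepsilon(v)\in\{+1,-1\}$, its \emph{sign}.
The ends of every edge outside $M$ have opposite signs.
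Conversely, every pair $(M,\varepsilon)$ with this property defines a nowhere-zero $\Z_4$-flow, and we identify the flow with the pair.

\begin{lemma}\label{lem:z4moves}
The moves from a flow $(M,\varepsilon)$ of a cubic graph $G$ are exactly the following.
\begin{enumerate}[(a)]
\item A \emph{flip} keeps $M$ and negates the signs on one cycle of $G-M$.
\item An \emph{exchange} keeps $\varepsilon$ and replaces $M$ with $M\mathbin{\triangle}E(C)$, where $C$ is an $M$-alternating cycle each of whose edges has ends of opposite signs.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to examine moves by $2$ and by $1$.
A move by $2$ is possible along $C$ exactly when $C$ avoids $M$.
It negates all values on $C$, so it is a flip.

A move by $1$ is possible along $C$ exactly when all values along $C$ are $1$ or $2$.
These become $2$ and $-1$, so the new set of edges of value $2$ is $M\mathbin{\triangle}E(C)$.
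This set is a perfect matching, and hence $C$ is $M$-alternating.
Each edge of $C$ outside $M$ is traversed from sign $+1$ to sign $-1$, so the signs alternate along $C$.
No sign changes, because the third edge at each vertex of $C$ lies outside $M$ and keeps its value.
Conversely, a cycle as in~(b) has values $1,2,1,2,\dots$ in one of its two directions.
\end{proof}

In particular, if an edge of $M$ has ends of equal signs, then no exchange passes through either end.
This is the only blocking mechanism that we use.

\subsection{Arms, Switches, and Wires}\label{sec:skeleton}

We first build a cubic \emph{skeleton} $K$ whose edges are divided into \emph{switch edges} and \emph{wires}.
Each wire is either \emph{plain} or \emph{twisted}.

\begin{definition}\label{def:skeleton}
The skeleton of a planar formula has the following parts.
\begin{enumerate}[(a)]
\item Every occurrence has an \emph{arm} with vertices $u_0,\dots,u_h,v_0,\dots,v_h$, where $h=2$ for a positive literal and $h=3$ for a negative literal.
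The arm contains the path $u_h,\dots,u_0,v_0,\dots,v_h$ of switch edges and the plain wires $u_iv_i$ for $2\leq i\leq h$.
We call $u_h$ and $v_h$ its \emph{first} and \emph{second top vertex}.
\item For every variable, we order its arms counterclockwise as in the drawing of the formula.
A switch edge, called a \emph{hub edge}, joins the second top vertex of each arm to the first top vertex of the cyclically next arm.
\item For every clause, we number its arms $1,\dots,r$ clockwise and use these numbers as superscripts.
For $i\in\{0,1\}$, we add the plain wires $v_i^ju_i^{j+1}$ for $1\leq j<r$ and the twisted wire $v_i^ru_i^1$.
\end{enumerate}
\end{definition}

Every vertex of $K$ meets two switch edges and one wire.
The switch edges belonging to a variable $z$ form one cycle $Z_z$.
Each arm contributes a path with an odd number of edges, so we can label the edges of $Z_z$ alternately $0$ and $1$ with label $1$ on all hub edges.
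An edge of $Z_z$ is \emph{active} under an assignment $x$ if its label is $x(z)$.
Figure~\ref{fig:arms} shows the labels, which have two consequences.
\begin{enumerate}[(S1)]
\item The hub edges of $z$ are active exactly when $x(z)=1$.
In that case, they are the only active edges at the top vertices of its arms.
\item The edges $u_0v_0$, $u_1u_2$, and $v_1v_2$ of an arm are active exactly when its literal is false.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\footnotesize,
 vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5mm},
 dt/.style={circle,fill,inner sep=0pt,minimum size=4pt},
 wr/.style={line width=1.7pt}]
\begin{scope}
\foreach \i in {0,1,2}{\node[vx] (u\i) at (0,\i) {$u_{\i}$};\node[vx] (v\i) at (1.4,\i) {$v_{\i}$};}
\draw (u0)--node[below]{$0$}(v0);
\draw (u0)--node[left]{$1$}(u1); \draw (v0)--node[right]{$1$}(v1);
\draw (u1)--node[left]{$0$}(u2); \draw (v1)--node[right]{$0$}(v2);
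\draw (u2)--node[left]{$1$}(-.3,2.8); \draw (v2)--node[right]{$1$}(1.7,2.8);
\draw[wr] (u2)--(v2);
\foreach \i in {0,1}{\draw[wr] (u\i)--(-.9,\i);\draw[wr] (v\i)--(2.3,\i);}
\node at (.7,-.9) {(a) Positive Arm};
\end{scope}
\begin{scope}[xshift=4.2cm]
\foreach \i in {0,1,2,3}{\node[vx] (p\i) at (0,\i) {$u_{\i}$};\node[vx] (q\i) at (1.4,\i) {$v_{\i}$};}
\draw (p0)--node[below]{$1$}(q0);
\draw (p0)--node[left]{$0$}(p1); \draw (q0)--node[right]{$0$}(q1);
\draw (p1)--node[left]{$1$}(p2); \draw (q1)--node[right]{$1$}(q2);
\draw (p2)--node[left]{$0$}(p3); \draw (q2)--node[right]{$0$}(q3);
\draw (p3)--node[left]{$1$}(-.3,3.8); \draw (q3)--node[right]{$1$}(1.7,3.8);
\draw[wr] (p2)--(q2); \draw[wr] (p3)--(q3);
\foreach \i in {0,1}{\draw[wr] (p\i)--(-.9,\i);\draw[wr] (q\i)--(2.3,\i);}
\node at (.7,-.9) {(b) Negative Arm};
\end{scope}
\begin{scope}[xshift=8cm]
\foreach \i in {0,...,5}{\node[dt] (a\i) at (.8*\i,3.1) {};}
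\draw (a0)--(a5);
\draw (a1) to[bend left=55] (a3); \draw (a2) to[bend right=55] (a4);
\node at (2,2.25) {(c) Plain Wire};
\foreach \i in {0,...,4}{\node[dt] (b\i) at (\i,1) {};\node[dt] (c\i) at (\i,.2) {};}
\draw (b0)--(b4); \draw (c0)--(c4); \draw (b2)--(c2);
\draw (b1) to[bend left=45] (b3); \draw (c1) to[bend right=45] (c3);
\node at (2,-.9) {(d) Two Twisted Wires};
\end{scope}
\end{tikzpicture}
\caption{In (a) and (b), thin lines are switch edges with their labels, and thick lines are wires.
The two uppermost lines are hub edges.
Parts (c) and (d) show the replacements that turn the skeleton into the graph $G$.}
\label{fig:arms}
\end{figure}

The graph $G$ arises from $K$ by replacing the wires.
A plain wire $uv$ becomes a path $u,w_1,w_2,w_3,w_4,v$ with the \emph{chords} $w_1w_3$ and $w_2w_4$.
A twisted wire $uv$ becomes a path $u,w_1,w_2,w_3,v$ with the chord $w_1w_3$.
One further chord joins the two vertices $w_2$ on the twisted wires of each clause.
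We call the new paths \emph{wire paths}.

The graph $G$ is connected, simple and cubic, and its size is linear in that of the formula.
To see that it is planar, draw the vertices with subscripts $0$ and $1$ of each clause on two concentric circles, with subscript $0$ inside.
Each arm then follows its edge of the incidence graph as a narrow band.
The side of a band that comes first clockwise around the clause comes first counterclockwise around the variable, so the hub edges create no crossings.
The two twisted wires of a clause lie on a common face, and the replacements can be drawn as in Figure~\ref{fig:arms}.

\subsection{The Flows of the Model}\label{sec:fit}

With the graph in place, we let $\mathcal S$ be the set of flows $(M,\varepsilon)$ of $G$ in which $M$ contains no edge of a wire path.
Such a matching contains all chords and one of the two label classes of each cycle $Z_z$.
There is thus a unique assignment $x$ whose inactive edges are the switch edges in $M$, and we put $\pi(M,\varepsilon)=x$.

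A map $\sigma\colon V(K)\to\{+1,-1\}$ \emph{fits} $x$ if it gives opposite signs to the ends of every plain wire and every active edge, and equal signs to the ends of every twisted wire.
Signs alternate along wire paths, which have five edges for plain wires and four for twisted wires.
Hence the flows in $\mathcal S$ correspond bijectively to the pairs $(x,\sigma)$ in which $\sigma$ fits $x$.
We denote these flows by $f[x,\sigma]$.

\begin{lemma}\label{lem:regular}
The set $\mathcal S$ has the following properties.
\begin{enumerate}[(a)]
\item A move from a flow in $\mathcal S$ stays in $\mathcal S$ and changes at most one variable.
\item If $\sigma$ and $\sigma'$ both fit $x$, then $f[x,\sigma]\sim f[x,\sigma']$.
\item If $\sigma$ fits two adjacent assignments $x$ and $y$, then one move joins $f[x,\sigma]$ to $f[y,\sigma]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We read all three statements off Lemma~\ref{lem:z4moves}.
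\begin{enumerate}[(a)]
\item A flip keeps $M$, so consider an exchange along a cycle $C$.
The chords $w_1w_3$ and $w_2w_4$ belong to $M$ and have ends of equal signs, so $C$ avoids their ends.
It also avoids the vertex $w_2$ of a twisted wire, since two neighbors of this vertex are excluded.
Thus $C$ consists of switch edges, and $C=Z_z$ for one variable $z$.
The exchange changes the value of $z$ and nothing else.
\item The two flows have the same matching $M$.
On each cycle of $G-M$, their signs agree everywhere or differ everywhere.
We flip the cycles on which they differ.
\item Let $x$ and $y$ differ in $z$.
Every edge of $Z_z$ is active under $x$ or under $y$, so its ends have opposite signs.
The exchange along $Z_z$ is therefore allowed.\qedhere
\end{enumerate}
\end{proof}

It remains to decide which assignments can be fitted.

\begin{lemma}\label{lem:fit}
\leavevmode
\begin{enumerate}[(a)]
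\item If some $\sigma$ fits $x$, then $x$ is a solution.
\item If $x$ and $y$ are equal or adjacent solutions, then some $\sigma$ fits both, and it can be found in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a parity count for~(a).
For~(b), we compensate for the twist of each clause at a true literal.
\begin{enumerate}[(a)]
\item Suppose that all $r$ literals of a clause are false.
By (S2), the cycle $u_0^1,v_0^1,\dots,u_0^r,v_0^r$ of $K$ consists of $r$ active edges, $r-1$ plain wires and one twisted wire.
The sign would change exactly $2r-1$ times around it, which is impossible.
\item Every clause has a literal that is true under both $x$ and $y$.
Indeed, if the assignments differ in a variable $z$ of the clause, then the literal on $z$ is false under one of them, so a literal on another variable is true.
Let $t$ be the number of an arm of the clause whose literal is true under both.

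We start with $\sigma(u_i)=(-1)^i$ and $\sigma(v_i)=-(-1)^i$ in every arm.
Now all edges of $K$, except possibly hub edges, have ends of opposite signs.
In each clause, we negate $v_0^t$, $v_1^t$, and all vertices of the arms $t+1,\dots,r$.
Apart from hub edges, the edges with exactly one negated end are the two twisted wires and the edges $u_0^tv_0^t$ and $v_1^tv_2^t$.
The last two are inactive under both assignments by (S2).
So all conditions for $x$ and for $y$ hold, except possibly those on hub edges.

The conditions on the hub edges of a variable hold once each of its arms has sign $+1$ at the first top vertex and $-1$ at the second.
If $x$ and $y$ differ in $z$, we achieve this for $z$ by negating, where necessary, all arms of a clause containing $z$.
These choices do not conflict, because a clause contains only one arm of $z$.
For every other variable of value $1$, we then simply reset its top vertices to these signs.
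By (S1), the only conditions at those vertices concern hub edges and the plain wires $u_hv_h$, and all of them now hold.
The remaining variables have no active hub edges.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:four}
Every planar formula has a $\Z_4$-model on a connected simple planar cubic graph of linear size.
The graph, and the flow $f_x$ for a given solution $x$, are computable in polynomial time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fit}(a), the map $\pi$ takes its values in the solutions.
We put $f_x=f[x,\sigma_x]$, where $\sigma_x$ comes from Lemma~\ref{lem:fit}(b) with $y=x$.
Property (M1) is Lemma~\ref{lem:regular}(a).
For adjacent solutions $x$ and $y$, choose $\sigma$ fitting both.
Then $f_x\sim f[x,\sigma]\sim f[y,\sigma]\sim f_y$ by Lemma~\ref{lem:regular}(b) and~(c), which proves (M2).
\end{proof}

\section{\texorpdfstring{The Construction for $\Z_5$}{The Construction for Z5}}\label{sec:five}

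The matching structure of Section~\ref{sec:four} has no counterpart over $\Z_5$, but frozen flows are available instead.
In Section~\ref{sec:locks}, we use one to restrict the values of edges.
Section~\ref{sec:lists} encodes the formula by list colorings, and Section~\ref{sec:thicken} turns these colorings into flows.

\subsection{A Frozen Flow and Its Locks}\label{sec:locks}

The existence of a frozen $\Z_5$-flow is due to Esperet et al.~\cite{EHLMNS}.
We need an example that is planar and cubic, and we describe one through its dual.

\begin{lemma}\label{lem:frozen}
There is a $3$-connected simple planar cubic graph $S$ on $16$ vertices with a frozen nowhere-zero $\Z_5$-flow.
\end{lemma}

\begin{proof}
We color a triangulation so that every nonzero difference occurs along a whole Hamiltonian cycle.
Let $R$ consist of the cycle $0,1,\dots,9$ and the chords
\[
02,\ 03,\ 06,\ 35,\ 36,\ 69,\ 79\ \text{ inside},\qquad
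08,\ 14,\ 15,\ 18,\ 24,\ 57,\ 58\ \text{ outside}.
\]
No two chords on the same side cross, so $R$ is a simple plane triangulation with ten vertices.
Let $S$ be its dual.
The map $c(i)=i\bmod 5$ is a proper coloring of $R$, so $\partial c$ is a nowhere-zero $\Z_5$-flow of $S$.

The color increases by $1$ at every step of the Hamiltonian cycle $0,1,\dots,9$, and by $2$ at every step of the Hamiltonian cycle
\[
0,\ 2,\ 4,\ 1,\ 8,\ 5,\ 7,\ 9,\ 6,\ 3.
\]
Their reverses give the steps $-1$ and $-2$.
A move would turn $\partial c$ into $\partial(c+\mu\one_U)$ for some $\mu\neq0$ and some nonempty proper subset $U$ of $V(R)$.
The Hamiltonian cycle with step $\mu$ leaves $U$ along an edge $ij$, and $c(i)+\mu=c(j)$.
The new flow is zero on the dual edge, so there is no move.
\end{proof}

Suppose that every edge $e$ of a graph $T$, read in its reference direction, has a list $\Lambda(e)\subseteq\Z_5\setminus\{0\}$.
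A $\Z_5$-flow is \emph{permitted} if all its values lie in their lists.
An edge is \emph{restricted} if its list has at most three elements.

\begin{lemma}\label{lem:locks}
Let $T$ be a connected plane cubic graph with lists in which no two unrestricted edges are parallel.
There are a connected simple planar cubic graph $G$ of size linear in that of $T$ and an injection $f\mapsto\widehat f$ from the permitted flows of $T$ to the nowhere-zero $\Z_5$-flows of $G$, both computable in polynomial time, with the following property.
The flows one move away from $\widehat f$ are exactly the flows $\widehat{g}$ for which $g$ is permitted and one move away from $f$.
\end{lemma}

\begin{proof}
We forbid a value $b$ on an edge by diverting exactly $b$ units through a frozen bypass.
For each edge $e$ and each nonzero $b\notin\Lambda(e)$, subdivide $e$ with a separate pair of consecutive new vertices $p,q$, in this order along $e$.
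Take a copy of $S$ and an edge $st$ of it.
Multiplying the frozen flow by a nonzero constant keeps it frozen, so we may assume that its value from $s$ to $t$ is $b$.
Delete $st$, and add edges of value $b$ from $p$ to $t$ and from $s$ to $q$.
The copy of $S-st$ with these two edges is a \emph{lock}.
The resulting graph $G$ is connected, simple, planar and cubic.

The flow $\widehat f$ has the values just described on the locks.
It has value $f(e)-b$ on each edge $pq$, and value $f(e)$ on the other edges of the subdivided edge $e$.
This formula defines a flow for every $\Z_5$-flow $f$ of $T$, and $\widehat f$ is nowhere-zero exactly when $f$ is permitted.

A cycle that uses an edge of a lock either lies in $S-st$, or uses both attaching edges and a path between $t$ and $s$ in $S-st$.
In the second case, that path forms a cycle of $S$ with $st$.
In both cases, a move along the cycle would give a move of the frozen flow.
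Hence every move from $\widehat f$ avoids the locks.
The cycles avoiding the locks are the subdivided cycles of $T$, and adding $\lambda$ along the subdivision of $C$ turns $\widehat f$ into the image of $f+\lambda\chi_C$.
\end{proof}

\subsection{List Colorings}\label{sec:lists}

Lemma~\ref{lem:locks} gives us lists on edges, which we will use to imitate lists of colors on vertices.
We encode the formula by paths of two-element lists, in the manner of the forbidding paths of Bonsma and Cereceda~\cite{BC}.
For us the colors $1,2,3,4$ are elements of $\Z_5$, and their differences matter.

\begin{definition}\label{def:lists}
The plane graph $J$ is a subdivision of the incidence graph of the formula, with the following lists $L$.
A variable has the list $\{1,2\}$, where $1$ means false and $2$ means true.
A clause with $r$ literals has the list $\{1,\dots,r\}$.
For its $j$th literal, let $a\in\{1,2\}$ be the color of the variable that makes this literal false, and put
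\[
(\gamma_0,\dots,\gamma_t)=
\begin{cases}
(a,3,4,j)&\text{if } j\in\{1,2\},\\
(a,4,3)&\text{if } j=3.
\end{cases}
\]
The occurrence is subdivided by vertices $p_1,\dots,p_t$, listed from the variable to the clause, with $L(p_i)=\{\gamma_{i-1},\gamma_i\}$.
\end{definition}

In both sequences, any three consecutive terms are distinct, $\gamma_1\notin\{1,2\}$, $\gamma_{t-1}=4$, and $\gamma_t=j$.
An \emph{$L$-coloring} is a proper coloring of $J$ from these lists, and its \emph{assignment} is read at the variables.

\begin{lemma}\label{lem:lists}
The assignment of every $L$-coloring is a solution.
Moreover, for each solution $x$ one can compute in polynomial time an $L$-coloring $c_x$ with assignment $x$, such that for adjacent solutions $x$ and $y$, recolorings of single vertices lead from $c_x$ to $c_y$ through $L$-colorings.
\end{lemma}

\begin{proof}
We show that the color of a clause names a true literal, and that this choice can be changed freely.
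If the $j$th literal of a clause is false, then its variable has color $\gamma_0$.
This forces $p_1,\dots,p_t$ to have the colors $\gamma_1,\dots,\gamma_t$, so the clause does not have color $j$.
Since the clause has some color, one of its literals is true.

Call the path of an occurrence \emph{idle} if each $p_i$ has color $\gamma_i$, and \emph{engaged} if each $p_i$ has color $\gamma_{i-1}$.
Given a solution $x$, choose a true literal in every clause as its \emph{witness}.
Give the clause the number of its witness, make the path of the witness engaged, and make its other paths idle.
This is an $L$-coloring with assignment $x$.
We obtain $c_x$ by choosing the first true literal of each clause.

The witness of a clause can be changed from $j$ to any other true literal $j'$.
First we engage the path of $j'$ by recoloring $p_1,\dots,p_t$ in this order.
Each step is proper, because the variable does not have color $\gamma_0$, three consecutive terms $\gamma_i$ are distinct, and the clause does not have color $\gamma_{t-1}=4$.
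Next we recolor the clause with $j'$.
Finally we make the path of $j$ idle by the reverse process.

If $x$ and $y$ differ only in $z$, then every clause has a literal that is true under both, as in the proof of Lemma~\ref{lem:fit}.
Starting from $c_x$, we make these literals the witnesses.
All paths at $z$ are then idle, so its neighbors have colors in $\{3,4\}$ and we may recolor $z$.
Changing the witnesses once more gives $c_y$.
\end{proof}

\subsection{Confining the Moves}\label{sec:thicken}

We now convert the colorings of Section~\ref{sec:lists} into flows.
For each vertex $w$ of $J$, take a counterclockwise cycle $D_w$ of length $2\deg(w)$ whose edges are alternately \emph{private edges} and \emph{contact edges}.
Its contact edges correspond, in cyclic order, to the edges of $J$ at $w$.
For each edge $ww'$ of $J$, identify the two corresponding contact edges, with their ends, so that $D_w$ and $D_{w'}$ traverse the resulting edge in opposite directions.

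The result is a connected plane cubic graph $T$, which one may picture by inflating the vertices of $J$ to disks that touch along the edges of $J$.
The contact edges form a perfect matching.
The cycles $D_w$ and $D_{w'}$ of distinct vertices share exactly one edge and its ends if $ww'\in E(J)$, and they are disjoint otherwise.

The private edges of $D_w$, directed along $D_w$, receive the list $L(w)$, and the contact edges are unrestricted.
For $c\colon V(J)\to\Z_5$, let
\[
F(c)=\sum_{w\in V(J)}c(w)\,\chi_{D_w}.
\]
This flow has value $c(w)$ on the private edges of $D_w$, and value $\pm(c(w)-c(w'))$ on the contact edge of $ww'$.
So $F$ is injective, and $F(c)$ is permitted exactly when $c$ is an $L$-coloring.

The graph $T$ has other faces besides those bounded by the cycles $D_w$, so it may have permitted flows that are not of this form.
The next lemma shows that moves never reach them.

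\begin{lemma}\label{lem:confine}
Let $c$ be an $L$-coloring, and suppose that $F(c)+\lambda\chi_C$ is permitted, where $\lambda\neq0$.
Then this flow equals $F(c')$ for an $L$-coloring $c'$ that differs from $c$ on at most one variable.
\end{lemma}

\begin{proof}
We show that $C$ stays within the cycles of a subtree of $J$.
Let $B$ be the set of vertices whose lists contain no two colors with difference $\pm\lambda$.
For $w\in B$, the cycle $C$ uses no private edge of $D_w$.
It cannot use the contact edge between two vertices of $B$ either, since all edges adjacent to that edge are excluded.
As $C$ is connected, it lies in
\[
T_Y=\bigcup_{w\in V(Y)}D_w
\]
for one component $Y$ of $J-B$.

We claim that $Y$ is a tree containing at most one variable.
\begin{itemize}
\item \textbf{Case 1: $\lambda=\pm2$.}
Every variable has the list $\{1,2\}$ and belongs to $B$.
Deleting the variables from $J$ leaves one subdivided star for each clause, and $Y$ lies in one of these stars.
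\item \textbf{Case 2: $\lambda=\pm1$.}
The path of every occurrence has an inner vertex with the list $\{1,4\}$ or $\{2,4\}$, namely $p_3$ if $j\in\{1,2\}$ and $p_1$ if $j=3$.
These vertices belong to $B$.
Deleting them leaves one subdivided star for each clause and one for each variable, and again $Y$ lies in one of them.
\end{itemize}

Since $Y$ is a tree, $T_Y$ can be built by adding one cycle $D_w$ at a time, each meeting the preceding ones in exactly one edge and its ends.
Hence the space of $\Z_5$-flows of $T_Y$ has dimension $|V(Y)|$.
The flows $\chi_{D_w}$ with $w\in V(Y)$ are linearly independent because of their private edges, so they form a basis.
Expanding $\lambda\chi_C$ in this basis shows that $F(c)+\lambda\chi_C=F(c')$ for a map $c'$ that agrees with $c$ outside $Y$.
Since this flow is permitted, $c'$ is an $L$-coloring.
\end{proof}

\begin{theorem}\label{thm:five}
Every planar formula has a $\Z_5$-model on a connected simple planar cubic graph of linear size.
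The graph, and the flow $f_x$ for a given solution $x$, are computable in polynomial time.
\end{theorem}

\begin{proof}
The unrestricted edges of $T$ form a matching, so Lemma~\ref{lem:locks} applies and gives a graph $G$.
Let $\mathcal S$ consist of the flows $\widehat{F(c)}$ for all $L$-colorings $c$.
Let $\pi$ send such a flow to the assignment of $c$, which is a solution by Lemma~\ref{lem:lists}, and put $f_x=\widehat{F(c_x)}$.
Property (M1) follows from Lemmas~\ref{lem:locks} and~\ref{lem:confine}.
Recoloring a single vertex $w$ changes $F(c)$ by a move along $D_w$, so (M2) follows from Lemmas~\ref{lem:locks} and~\ref{lem:lists}.
\end{proof}

\section{\texorpdfstring{Connectivity for $k=6$}{Connectivity for k=6}}\label{sec:six}

The preceding two sections constructed obstacles to reachability.
We now show that planar graphs have none when $k=6$.
The proof for $k\geq7$ in~\cite{EHLMNS} recolors one face at a time.
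This does not suffice with six colors, as the icosahedron has a $6$-coloring in which no single vertex can be recolored.
We use larger changes instead.

In a proper coloring, a \emph{Kempe chain} for two colors is the vertex set of a component of the subgraph induced by those colors.
A \emph{Kempe change} swaps the two colors on one chain.

\begin{proposition}[Las Vergnas and Meyniel~\cite{LVM}]\label{prop:lvm}
If a simple graph is $d$-degenerate and $k>d$, then any two of its proper $k$-colorings are joined by Kempe changes.
\end{proposition}

\begin{theorem}\label{thm:six}
Any two nowhere-zero $6$-flows of a planar graph are equivalent, and so are any two of its nowhere-zero $\Z_6$-flows.
\end{theorem}

\begin{proof}
We realize the Kempe changes for one pair of colors, and then transport them to all pairs by permuting the colors.
By Lemma~\ref{lem:lift}(c), it suffices to treat integer flows.
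We may assume that the graph is connected and plane and has a nowhere-zero flow.
Its dual $H$ then has no loops.

For proper colorings $c,c'\colon V(H)\to\Z_6$, write $c\approx c'$ if the lifts of $\partial c$ are equivalent to the lifts of $\partial c'$.
By Lemma~\ref{lem:lift}(a), the choice of lifts does not matter, so $\approx$ is an equivalence relation.
Every nowhere-zero $6$-flow is a lift of some $\partial c$.
We must therefore show that $\approx$ has only one class.

\begin{itemize}
\item \textbf{Step 1: Kempe changes for the colors $0$ and $3$.}
Let $c'$ arise from $c$ by swapping $0$ and $3$ on a Kempe chain $U$.
Let $p'(v)$ be the representative of $c'(v)$ in $\{-2,\dots,3\}$, and put $p=p'-3\cdot\one_U$.
Then $p$ is congruent to $c$ modulo $6$.
Since $p'$ takes only the values $0$ and $3$ on $U$, all values of $p$ lie in $\{-3,\dots,3\}$.
Both $\partial p$ and $\partial p'$ thus have values in $[-6,6]$, and properness excludes the values $0$ and $\pm6$.
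So they are lifts of $\partial c$ and $\partial c'$.
Their difference is $3\,\partial\one_U$, and Lemma~\ref{lem:unit} gives $c\approx c'$.

\item \textbf{Step 2: permutations of the colors.}
Let $\Gamma$ be the group of all permutations $\rho$ of $\Z_6$ such that $\rho\circ c\approx c$ for every proper coloring $c$.
It contains the rotation $i\mapsto i+1$, which does not change $\partial c$.
It contains the transposition $(0\;3)$, by Step~1 applied to every chain in turn.

It also contains the cycle $(1\;3\;5)$.
This permutation turns $c$ into $c+2\cdot\one_U$, where $U$ is the set of vertices of odd color.
By Lemma~\ref{lem:unit}, the two $\Z_6$-flows are joined by moves by $2$, and Lemma~\ref{lem:lift}(b) applies to each of these moves.

Conjugating $(0\;3)$ by a power of $(1\;3\;5)$ gives $(0\;1)$.
This transposition and the rotation generate the symmetric group, so $\Gamma$ contains every permutation.

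\item \textbf{Step 3: arbitrary Kempe changes.}
To swap two colors $a$ and $b$ on a chain, apply a permutation that sends them to $0$ and $3$, use Step~1, and apply the inverse permutation.
By Step~2, the whole operation preserves the class under $\approx$.
\end{itemize}

The simple graph underlying $H$ is planar and hence $5$-degenerate.
By Proposition~\ref{prop:lvm}, Kempe changes join all its proper $6$-colorings, so $\approx$ has one class.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:distance}}\label{sec:closing}

All three cases are now available.
Section~\ref{sec:main-proof} combines them with the facts of Section~\ref{sec:prelim}, and Section~\ref{sec:remarks} discusses what remains open.

\subsection{The Main Results}\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\leq5$, the integer and the modular problem reduce to each other on the same graph, by Lemma~\ref{lem:lift}(d) and the polynomial-time construction of lifts.
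We may therefore work over $\Z_k$ in (a) and~(b).
\begin{enumerate}[(a)]
\item A graph has at most one nowhere-zero $\Z_2$-flow.
A nowhere-zero $\Z_3$-flow is determined by the orientation in which all its values are $1$, and the moves are exactly the reversals of directed cycles.
Such reversals preserve all out-degrees.
Conversely, if two orientations have the same out-degrees, then the edges on which they differ decompose into directed cycles.
So it suffices to compare out-degrees.
\item A flow can be stored in linear space, and a move can be checked in polynomial time.
Guessing the moves one by one and applying Savitch's theorem shows membership in $\PSPACE$.
For hardness, take a planar formula with solutions $x$ and $y$ as in Corollary~\ref{cor:source}.
Theorem~\ref{thm:four} or Theorem~\ref{thm:five} produces, in polynomial time, a connected simple planar cubic graph with flows $f_x$ and $f_y$.
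By Lemma~\ref{lem:model}, $f_x\sim f_y$ if and only if $x\sim y$.
\item The case $k=6$ is Theorem~\ref{thm:six}.
For $k\geq7$, Esperet et al.~\cite{EHLMNS} proved that all nowhere-zero $k$-flows of a $2$-edge-connected planar graph are equivalent, as are all its nowhere-zero $\Z_k$-flows.
A graph with a nowhere-zero flow has no bridge, so their theorem applies to each nontrivial component.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
We apply Theorem~\ref{thm:four} or Theorem~\ref{thm:five} to the formula of Lemma~\ref{lem:long}.
The graph has $\Theta(m)$ vertices.
By Lemma~\ref{lem:model}, the flows $f_x$ and $f_y$ are equivalent and at least $2^{m+1}$ moves apart.
By Lemma~\ref{lem:lift}(c) and~(d), the same holds for their lifts.
\end{proof}

On cubic graphs that need not be planar, we obtain a statement for all small groups.

\begin{corollary}
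Let $A$ be an abelian group with $2\leq|A|\leq5$.
On connected simple cubic graphs, \FR{} for $A$-flows is solvable in polynomial time if $|A|\leq3$ and is $\PSPACE$-complete otherwise.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} covers the cyclic groups.
For $A=\Z_2\times\Z_2$, a move by $\lambda$ uses a cycle whose edges alternate between the other two nonzero values, and it swaps them.
The problem is thus reachability of proper $3$-edge-colorings under Kempe changes, which is $\PSPACE$-complete on these graphs by~\cite[Theorem~1.1]{Hoang}.
\end{proof}

\subsection{Concluding Remarks}\label{sec:remarks}

Theorem~\ref{thm:main} settles the complexity of \FR{} for $k$-flows on planar graphs for every $k$.
Its proof leaves three questions.

First, both reductions create many edge cuts of size two, at the plain wires for $k=4$ and at the locks for $k=5$.
We have not determined whether hardness persists on cyclically $4$-edge-connected cubic graphs.

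Second, the proof of Theorem~\ref{thm:six} gives no polynomial bound on the number of moves by itself.
It would be interesting to know the largest possible distance between two nowhere-zero $6$-flows of a planar graph.

Finally, that proof permutes the colors of all faces at once, and this operation has no evident analogue without a dual graph.
We do not know whether any two nowhere-zero $6$-flows of an arbitrary graph are equivalent.
A positive answer would be a reconfiguration version of Seymour's theorem.

\end{document}
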